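\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb C}
\newcommand{\As}{\mathsf A}
\newcommand{\Bs}{\mathsf B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Eb}{\mathbb E}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Mukai duality for nonabelian fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block proposed to refine the Baum--Connes assembly map to a derived equivalence, on the model of Mukai duality. We do this for every compact complex manifold with a Galois covering that has enough holomorphic functions of polynomial growth, in particular for all compact quotients of bounded domains. The Mishchenko bundle identifies the coherent derived category with the category of cohesive modules over a dga whose algebra of functions is a Schwartz subalgebra of the reduced $C^*$-algebra of the covering group.
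\end{abstract}
\maketitle

\section*{Introduction}

The Fourier--Mukai transform of a complex torus and the assembly map of a discrete group come from the same recipe: twist by a tautological flat bundle and take an index. Yet the first is an equivalence of categories, while the second is only a homomorphism of $K$-groups. Block \cite{Bl1} introduced cohesive modules in order to close this gap. He proposed to lift assembly, in suitable cases, to an equivalence between coherent sheaves and holomorphic modules on a noncommutative dual space.

For tori this program is now well developed. Mukai's theorem \cite{Mu} has been studied for noncommutative and gerby tori in \cite{BBP}, \cite{Bl2}, \cite{BD}, and Antweiler and Block \cite{AB} have recently proved it for generalized complex tori. See also \cite{PS}, and \cite{EH} for the comparison in $K$-theory. In all of this work the group is a lattice in a vector space. We know of no published equivalence of this kind for the nonabelian groups with which the Baum--Connes conjecture is mainly concerned.

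Let $Y\to X$ be a Galois covering of a compact complex manifold, with group $\Gamma$. We attach to it a dga $\Bs$ whose algebra of functions $B$ is a Schwartz subalgebra of $C^*_r\Gamma$. Our main result, Theorem \ref{main}, says that if $Y$ has enough holomorphic functions of polynomial growth, then the Mishchenko bundle induces an equivalence
\[
D^b_{\mathrm{coh}}(X)\simeq \Ho\Pc_{\Bs}
\]
which lifts the assembly map. There is no assumption on $\Gamma$, and $X$ need not be K\"ahler or aspherical. The hypothesis holds for
\begin{itemize}
\item all compact quotients of bounded domains, among them the compact locally Hermitian symmetric manifolds of noncompact type, in any rank;
\item K\"ahler manifolds with finite Albanese map, and compact quotients of complex nilpotent Lie groups;
\item products of these, and manifolds with a finite map to such a product.
\end{itemize}
In general $\Bs$ has elements of negative degree, so we use a mild extension of Block's definition of $\Pc_\Bs$. For ball quotients of any dimension we replace it by a non-negatively graded dga built from holomorphic functions alone, to which the original definition applies (Theorem \ref{ball}).

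The main difficulty is to show that every module on the dual comes from $X$. Finiteness over the group algebra has to be converted into finiteness over the functions on $X$, and one has to exclude modules that live at infinity in $Y$. We do both with a Koszul complex on $Y$ that plays the part of Kasparov's dual Dirac element \cite{Ka}.

Several ingredients are borrowed. The algebra $B$ is a Schwartz version of one of Lafforgue's unconditional completions \cite{La}. The finiteness of the transform is the argument of Mishchenko and Fomenko \cite{MF}, combined with Quillen's criterion \cite{Q} as in \cite{Bl1} and \cite{AB}. The $L^2$ version of the transform, without its holomorphic structure, was studied in \cite{CD} and \cite{Ey}. The definition of $\Bs$ follows the familiar pattern of descent along a cobar construction, and our Koszul complex uses devices from \cite{TT} and \cite{An}.

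We neither use nor prove the Baum--Connes conjecture, to which counterexamples for general groups have been announced \cite{OA}. Cohesive modules need not generate $K_0(B)$, just as coherent sheaves need not generate topological $K$-theory.

\section{Assembly and Mukai duality}

To see what the dual should be, take a torus $X=V/\Lambda$. The Mukai transform of a bundle is its Dolbeault complex of Schwartz sections on $V$. The smooth functions on the dual torus form the Schwartz algebra of $\Lambda$, and they act by deck transformations. The $\dbar$-connection along the dual torus is multiplication by the linear coordinates of $V$. So a cohesive module on the dual is a finite complex of projective modules over the group algebra, on which the polynomials on $V$ act covariantly, up to coherent homotopy.

This description does not mention characters, and it makes sense for any covering. We replace the polynomials by the Dolbeault algebra of forms of polynomial growth on $Y$. Growth is always measured in a metric lifted from $X$.

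\begin{defn*}
The covering $Y$ is \emph{polynomially spread} if each point of $Y$ is isolated in its fibre under some holomorphic map $z:Y\to\cx^p$ of polynomial growth.
\end{defn*}

Some hypothesis is needed. For $X=Y=\mathbb P^1$ the transform is the functor of cohomology, which kills $\Oc(-1)$.

Throughout, $X$ and $Y$ are connected, $n=\dim X$, and $\As=(\mathcal A^{0,\bullet}(X),\dbar)$. A cohesive $\As$-module $E=(E^\bullet,\Eb)$ is a bounded graded smooth vector bundle with a flat $\dbar$-superconnection of total degree one. We write $E^\vee$ for its dual and $E_x$ for the complex $(E^\bullet|_x,\Eb^0)$. We use three results of \cite{Bl1}.
\begin{enumerate}
\item[(B1)] $\Ho\Pc_\As\simeq D^b_{\mathrm{coh}}(X)$ (Theorem 4.1.3).
\item[(B2)] Locally on $X$, a cohesive module is gauge equivalent to a bounded complex of holomorphic vector bundles (proof of Lemma 4.1.5).
\item[(B3)] Let $Z^\bullet$ be any graded $C^\infty(X)$-module with a flat $\dbar$-superconnection $\mathbb Z$. Suppose that the identity of $(Z^\bullet,\mathbb Z^0)$ is homotopic to a map factoring through a finitely generated free module. Then there are a cohesive module $E$ and a closed morphism $e:E\to Z$ such that $e^0$ is a homotopy equivalence over $C^\infty(X)$ (Proposition 3.2.5, Theorem 3.2.7 and its proof).
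\end{enumerate}

\section{The dual dga $\Bs$ of a covering}

\subsection{The Schwartz algebra and tempered forms}
Fix $o\in Y$ and a word length on $\Gamma$. Put $w(\gamma)=1+|\gamma|$ and $w(y)=1+\operatorname{dist}(o,y)$, so that $w(\gamma)$ and $w(\gamma o)$ are comparable. For a function $b$ on $\Gamma$, let $\|b\|\in[0,\infty]$ be the norm of convolution by $|b|$ on $\ell^2\Gamma$. Set
\[
B=\{b:\ \|w^Nb\|<\infty\text{ for all }N\}.
\]
The norm is monotone in $|b|$, countably subadditive, submultiplicative and invariant under inversion, and it lies between the $\ell^\infty$ and $\ell^1$ norms. Hence $B$ is a Fr\'echet algebra, dense in $C^*_r\Gamma$ and stable under inversion and under multiplication by $w$. When $\Gamma$ has the rapid decay property, $B$ is Jolissaint's algebra, and it has the same $K$-theory as $C^*_r\Gamma$ \cite{Jo}.

Let $R$ be the dga of smooth $(0,\bullet)$-forms on $Y$ for which there is an $N$ such that all covariant derivatives are $O(w^N)$. By the Cauchy estimates it contains the holomorphic functions of polynomial growth. For $x\in Y$, let $f(x)$ be the value at $x$ of the degree zero part of $f$. This defines an $R$-module $\cx_x$.

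Choose $\chi\in C_c^\infty(Y)$ with $\sum_\gamma\gamma\chi=1$. Let $R_\chi$ be the Fr\'echet space of forms supported in $\supp\chi$. Each $f\in R$ has an expansion
\begin{equation}\label{exp}
f=\sum_\gamma\gamma f_\gamma,\qquad f_\gamma=\chi\cdot\gamma^{-1}f,
\end{equation}
in which $\{w(\gamma)^{-N}f_\gamma\}$ is bounded in $R_\chi$ for some $N$.

\subsection{Cochains}
For a Fr\'echet space $V$, let $B(V)$ be the left $B$-module of sums $\sum_{g\in\Gamma}g\,v_g$ such that $g\mapsto\|v_g\|$ lies in $B$ for each continuous seminorm on $V$.

A function $c:\Gamma^k\times\Gamma\to[0,\infty)$ is \emph{admissible} if, for every $N$, the function
\[
c_N(g)=\sum_{\gamma_1,\dots,\gamma_k}c(\gamma_1,\dots,\gamma_k;g)\,w(\gamma_1)^N\cdots w(\gamma_k)^N
\]
lies in $B$. Countably many admissible functions are always dominated by multiples of a single one.

\begin{defn}
A \emph{cochain of arity $k$} from $B(V)$ to $B(V')$ is a $\Gamma$-equivariant multilinear map $\theta:R^k\times B(V)\to B(V')$ with two properties.
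\begin{enumerate}
\item For bounded sets $S\subset R_\chi$ and $S'\subset V$, there are an admissible $c$ and a closed bounded absolutely convex set $T\subset V'$ such that
\[
\theta(\gamma_1f_1,\dots,\gamma_kf_k,v)_g\in c(\gamma_1,\dots,\gamma_k;g)\,T\qquad(f_i\in S,\ v\in S').
\]
\item $\theta$ can be evaluated term by term on the expansions \eqref{exp} and $\sum g\,v_g$.
\end{enumerate}
It is \emph{normalized} if it vanishes whenever an argument from $R$ equals $1$.
\end{defn}

The series in (2) converge absolutely because of (1). Conversely, a multilinear map on compactly supported forms and $V$ that satisfies (1) extends uniquely to a cochain.

Cochains can be composed. If $\theta$ has arity $k$, and $\theta,\theta'$ are bounded by $c,c'$, then $\theta(f,\theta'(f',v))$ is bounded by
\[
c''(\gamma,\gamma';g)=\sum_hc'(\gamma';h)\,c(h^{-1}\gamma;h^{-1}g),
\]
and $c''_N\le(w^{kN}c'_N)*c_N$. One may also apply $\dbar$ to an argument, fix an argument, or replace an argument by a product of two. For the last, note that only finitely many translates of $\supp\chi$ meet a given one.

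By a \emph{projective module} we mean the image of an idempotent cochain of arity zero on some $B(V)$. It is \emph{finite} if $V$ can be taken finite dimensional. The finite ones are exactly the finitely generated projective $B$-modules.

\subsection{The dg-categories $\T$ and $\Pc_\Bs$}
We use the standard signs for $A_\infty$-modules \cite{Ke}, but we index an operation by the number of its arguments from $R$.

\begin{defn}
An object of $\T$ is a bounded graded projective module $M$ with a strictly unital $A_\infty$-action of $R$ whose operations $m_0,m_1,\dots$ are cochains. The complex $\T(M,M')$ is the product over $k\ge0$ of the normalized cochains of arity $k$, with the usual differential and composition.
\end{defn}

This is a dg-category with shifts and cones. For $x\in Y$, let $L_x$ be the object $B$ with the strict action $(fb)(\gamma)=f(\gamma x)b(\gamma)$.

\begin{defn}
The \emph{dual dga} of the covering is $\Bs=\End_\T(L_o)=\prod_{k\ge0}\Bs^{(k)}$, where $k$ is the arity.
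\end{defn}

The algebra $\Bs^{(0)}$ consists of right multiplications, and inversion identifies it with $B$. The differential of right multiplication by $\gamma$ is, up to sign, the cochain
\[
f\longmapsto\big(f(\gamma o)-f(o)\big)\,\gamma .
\]
This is the analogue of the formula for $\dbar\lambda$ in \cite[\S5.3.2]{Bl1}.

We define $\Pc_\Bs$ as in \cite{Bl1}, with $\Bs^{(k)}$ in the role of the $k$-forms. Thus a \emph{cohesive $\Bs$-module} is a bounded graded finitely generated projective right $B$-module $M$, with an operator of degree one on $M\otimes_B\Bs$ that obeys the Leibniz rule and has square zero. Morphisms are $\Bs$-linear maps.

\begin{prop}
The functor $M\mapsto\T(L_o,M)$ identifies the finite objects of $\T$ with $\Pc_\Bs$.
\end{prop}
\begin{proof}
Spaces of cochains do not depend on the operations $m_k$. So by additivity $\T(L_o,M)=M\otimes_B\Bs$ and $\T(M,M')=\Hom_B(M,M'\otimes_B\Bs)$ for finite $M,M'$. Present $M$ as the image of an idempotent $q$ on a sum of shifts of $L_o$. Strictly unital families $(m_k)$ on $M$ form an affine space over the normalized cochains of degree one, with the compression of the action by $q$ as origin. Connections form an affine space over the same vector space, with origin $qd$. Under this bijection, the $A_\infty$ identities say that the connection has square zero.
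\end{proof}

\subsection{Two formal lemmas}

\begin{lem}\label{filt}
Let $d=d_0+d_1$ be a differential on $\prod_{k\ge0}C_k$, where $d_0$ preserves $k$ and $d_1$ raises it. Let $h$ be a contraction for $d_0$ that preserves $k$. Then $\nu=[d,h]-1$ raises $k$, and $h(1+\nu)^{-1}$ is a contraction for $d$.
\end{lem}
\begin{proof}
The operator $\nu$ commutes with $d$, and the geometric series is finite in each $C_k$.
\end{proof}

We apply this mostly to cones. For instance, the same formula shows that a closed morphism in $\T$ is a homotopy equivalence if its component of arity zero is one.

\begin{lem}[compare \cite{Q}]\label{fin}
Let $\mathcal C$ be an idempotent complete additive category, and $\mathcal C_f$ a full additive subcategory closed under summands. Let $Z$ be a bounded complex in $\mathcal C$. Suppose that $[d,Q]=1-\Theta'-\Theta_f$, where $1-\Theta'$ is invertible and $\Theta_f$ factors through $\mathcal C_f$ in each degree. Then $Z$ is homotopy equivalent to a bounded complex in $\mathcal C_f$.
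\end{lem}
\begin{proof}
Modulo maps that factor through $\mathcal C_f$, the map $1-\Theta'$ is a null-homotopic automorphism. So $Z$ is contractible modulo such maps. We use only this, and induct on the length of $Z$. If $Z$ sits in one degree, it is a summand of an object of $\mathcal C_f$. Otherwise, in the top degree $m$ we have $1=dh+ab$, with $a:P\to Z^m$ and $P\in\mathcal C_f$. The last differential of the cone of $a:P[-m]\to Z$ is a split epimorphism. This cone is therefore homotopy equivalent to a shorter complex, which is again contractible modulo $\mathcal C_f$. The conclusion for the cone implies the conclusion for $Z$.
\end{proof}

\subsection{The transform}
Let $E\in\Pc_\As$. Let $\Phi(E)$ be the space of smooth $E$-valued $(0,\bullet)$-forms $s$ on $Y$ such that, for each $m$, the $C^m$-norm of $s$ on $g\cdot\supp\chi$ belongs to $B$ as a function of $g$. This is the Dolbeault complex of $E$ with coefficients in the Mishchenko bundle $Y\times_\Gamma B$.

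The expansion \eqref{exp} exhibits $\Phi(E)$ as a projective module. With the differential $\Eb$ and multiplication by $R$, it is an object of $\T$. We obtain a dg-functor $\Phi:\Pc_\As\to\T$.

\begin{prop}\label{grauert}
$\Phi(E)$ is homotopy equivalent in $\T$ to a finite object.
\end{prop}
\begin{proof}
The complex $(E\otimes\As,\Eb)$ is elliptic. So there is a pseudodifferential operator $Q$ on $X$, supported close to the diagonal, with $[\Eb,Q]=1-\Theta$ and $\Theta$ smoothing. Both operators lift to $\Gamma$-invariant operators of finite propagation on $Y$, and these are cochains of arity zero.

Write $\Theta=\sum_\gamma\gamma(\Theta\chi)\gamma^{-1}$. Approximate the kernel of $\Theta\chi$ uniformly by a smooth kernel of finite rank, supported in a fixed compact set, and sum its translates. This gives $\Theta=\Theta_f+\Theta'$, where $\Theta_f$ factors through some $B^r$, and $\Theta'$ has a smooth invariant kernel of finite propagation with $\int|\Theta'(y,y')|\,dy'\le\frac12$. The propagation of $\Theta'^j$ grows linearly in $j$, and the integral of its kernel decays exponentially. Hence every derivative of the kernel of $\sum_{j\ge1}\Theta'^j$ is integrable against all powers of $\operatorname{dist}(y,y')$. Thus $(1-\Theta')^{-1}$ is a cochain. Lemma \ref{fin} now gives a homotopy equivalence $i:P\to\Phi(E)$ of arity zero, with $P$ a finite complex.

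It remains to transfer the action. Choose a graded module $P'$ such that $P\oplus P'$ underlies a finite sum $G$ of shifts of $L_o$. Replace $\Phi(E)$ by $\Phi(E)\oplus\operatorname{Cone}(1_G)$. As a complex, this is the sum of the mapping cylinder of $i$ and a contractible complex. So it has a deformation retraction $(i,p,h)$ onto $P$, which we may take to satisfy $h^2=hi=ph=0$. By the perturbation lemma \cite{GLS}, the formulas
\[
m_k(f_1,\dots,f_k)=\pm\,pf_1hf_2\cdots hf_ki
\]
define a strictly unital action on $P$, and $i$ extends to a closed morphism. All these maps are composites of cochains. The extension of $i$ is a homotopy equivalence by Lemma \ref{filt}.
\end{proof}

So $\Phi$ induces an exact functor $\Ho\Pc_\As\to\Ho\Pc_\Bs$.

\section{The fibres of a module over $\Bs$}

From now on $Y$ is polynomially spread. We think of $\T(M,L_x)$ as the dual of the fibre of $M$ at $x$. We will show that, for finite $M$, these complexes form locally a perfect family.

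\subsection{A Koszul complex}
Fix $x_0\in Y$ and a map $z=(z_1,\dots,z_p)$ of polynomial growth for which $x_0$ is isolated in its fibre. Choose coordinates $t$, centred at $x_0$, that identify a neighbourhood with the ball $|t|<5$. We take the neighbourhood so small that it injects into $X$ and that $z\neq z(x_0)$ on $0<|t|\le3$. Let $U=\{|t|\le\epsilon\}$, with $\epsilon<1$ so small that $z(y)\ne z(x)$ whenever $x\in U$ and $2\le|t(y)|\le3$.

We use the following device repeatedly. Work in a graded commutative algebra of forms, with a differential $D$ extending $\dbar$. Suppose that $s$ has degree $-1$, and that $Ds-1$ has positive form degree on an open set $\Omega$. Then $u=s(Ds)^{-1}$ satisfies $Du=1$ on $\Omega$. If $\rho$ is a function with $\supp d\rho\subset\Omega$, then
\begin{equation}\label{dev}
\psi=\rho+\dbar\rho\cdot u
\end{equation}
is closed. If moreover $\supp(1-\rho)\subset\Omega$, then $1-\psi=D((1-\rho)u)$.

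Let $x\in U$. Adjoin to $R$ generators $\xi_1,\dots,\xi_p$ of degree $-1$, with $D\xi_i=z_i-z_i(x)$. Apply \eqref{dev} to
\[
s=\sum_i\overline{(z_i-z_i(x))}\,\xi_i\big/|z-z(x)|^2,
\]
with $\rho$ equal to $1$ on $|t|\le2$ and supported in $|t|\le3$. We get a closed, compactly supported element $\psi$ that equals $1$ on $|t|\le2$. Now adjoin generators $\eta_0,\dots,\eta_n$ of degree $-1$, with
\[
D\eta_0=1-\psi,\qquad D\eta_j=\psi\cdot(t_j-t_j(x))\quad(j\ge1).
\]
Call the resulting dga $K_x=R\otimes\Lambda$, where $\Lambda=\Lambda(\xi,\eta)$. Its differential is $\dbar+\delta_x$, with $\delta_x$ a matrix over $R$ that depends smoothly on $x$. Give the $\xi_i$ weight $1$ and the $\eta_j$ weight $p+1$. Then $\delta_x$ strictly lowers the weight.

Put $\Lambda'=\Lambda(\xi,\eta_0)$, with zero differential. Evaluating at $x$ and killing $\eta_1,\dots,\eta_n$ defines an $R$-linear chain map $\ev:K_x\to\cx_x\otimes\Lambda'$.

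\begin{lem}\label{kos}
The map $\ev$ is a homotopy equivalence of complexes of vector spaces. Its inverse and the homotopies can be chosen to depend smoothly on $x\in U$, and to be sums of multiplications by elements of $K_x$ and of continuous operators with kernels compactly supported in the chart.

If $F\in\Pc_\As$ and the chart is small enough, the same holds for $\ev:K_x\otimes_R\Phi(F)\to F_x\otimes\Lambda'$.
\end{lem}
\begin{proof}
Put $\sigma=\sum_{j\ge1}\overline{(t_j-t_j(x))}\,\eta_j/|t-t(x)|^2$. Let $\rho'$ equal $1$ on $|t|\le3$ and be supported in $|t|\le4$. Then $s=\eta_0+\rho'\sigma$ satisfies the hypothesis of \eqref{dev} on $Y\setminus\{x\}$. With a cutoff that equals $1$ on $|t|\le1$, we get $v\in K_x$, equal to $\eta_0$ outside a compact set, such that $\psi'=1-Dv$ is supported in $|t|\le2$. Multiplication by $v$ does not enlarge supports. So multiplication by $\psi'$ is a homotopy inverse to the inclusion of the subcomplex $K'$ of elements supported in $|t|\le2$.

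On $K'$ we have $\psi=1$. Write $z_i-z_i(x)=\sum_ja_{ij}\,(t_j-t_j(x))$, with $a_{ij}$ holomorphic in both variables. The elements $\xi_i-\sum_ja_{ij}\eta_j$ and $\eta_0$ are closed. Using them as generators gives $K'\cong K''\otimes\Lambda'$. Here $K''$ consists of the forms supported in $|t|\le2$ with values in $\Lambda(\eta_1,\dots,\eta_n)$, and its differential is
\[
D=\dbar+\sum_j(t_j-t_j(x))\,\partial/\partial\eta_j .
\]

By \eqref{dev} with $s=\sigma$, the inclusions of $K''$ into the corresponding complexes of compactly supported forms and of Schwartz forms on $\cx^n$ are homotopy equivalences. The first of these is the Dolbeault resolution of the Koszul complex of $t-t(x)$. So evaluation at $x$ identifies the cohomology with $\cx$. On the second, $[D,D^*]$ is a harmonic oscillator plus a constant matrix. Its Green operator is continuous on Schwartz space and gives a homotopy equivalence with the cohomology. The Schwartz complexes for different $x$ are translates of one another, which gives the smooth dependence on $x$.

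In the presence of $F$, multiplication by $v$ reduces us to the chart as before. There, by (B2), $F$ is a bounded complex of trivial holomorphic bundles. Filter by the degree in this complex and apply Lemma \ref{filt}.
\end{proof}

\subsection{Functionals on the bar construction}
Let $M\in\T$ be a summand of $B(V)$, and let $W$ be one of $R$, $K_x$, $\cx_x$. With $\bar R=R/\cx$, form the bar complex
\[
W\otimes^\infty M=\bigoplus_kW\otimes\bar R[1]^{\otimes k}\otimes M .
\]
Let $H(W,M)$ be the subcomplex of its dual consisting of those $\phi=(\phi_k)$ that can be evaluated term by term and satisfy
\begin{equation}\label{est}
|\phi_k(\gamma_0a,\gamma_1f_1,\dots,\gamma_kf_k,gv)|\le c(\gamma_0,\dots,\gamma_k;g).
\end{equation}
Here $a,f_i,v$ range over bounded sets in $R_\chi$ (or $R_\chi\otimes\Lambda$) and in $V$, and $c$ is an admissible function depending on these sets. For $W=\cx_x$, the entries $a$ and $\gamma_0$ are omitted. Define $M^\vee$ in the same way, using functionals on $M$ alone.

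An equivariant map to $B$ is determined by the coefficient of $1\in\Gamma$, and admissibility is preserved by the substitution $c(\gamma;g)\mapsto c(g^{-1}\gamma;g^{-1})$. Therefore
\begin{equation}\label{coef}
\T(M,L_x)=H(\cx_x,M),\qquad M^\vee=\Hom_B(M,B)\ \text{ for finite }M.
\end{equation}

We need to keep track of sizes in families. The underlying graded spaces of these complexes do not depend on $x$. Let $\phi$ be a family that depends smoothly on $x\in U$, and let $\alpha$ denote a choice of bounded sets and of an integer $N$. The \emph{profile} of $\phi$ is the function
\[
|\phi|_\alpha(g)=\sum_{k\le N}\ \sum_{\gamma_0,\dots,\gamma_k}\ \prod_iw(\gamma_i)^N\ \sup\big|\partial_x^\kappa\phi_k(\gamma_0a,\dots,\gamma_kf_k,gv)\big| ,
\]
where the supremum is over the bounded sets, $x\in U$ and $|\kappa|\le N$. Let $H_U(W,M)$ be the complex of families all of whose profiles lie in $B$.

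A family of operators $A=(A_x)$ is \emph{dominated} if for each $\alpha$ there are $\alpha'$, $N'$ and $\beta\in B$ such that, pointwise on $\Gamma$,
\begin{equation}\label{dom}
|A\phi|_\alpha\le\big(w^{N'}|\phi|_{\alpha'}\big)*\beta\qquad\text{for all }\phi .
\end{equation}
Dominated operators are closed under sums and products, and under series that are finite in each arity.

The transposes of the following operations are dominated:
\begin{itemize}
\item applying $\dbar$ to an argument, multiplying two arguments, or inserting $1$;
\item applying $\delta_x$, or an operator of Lemma \ref{kos}, to the first argument;
\item applying $m_j$.
\end{itemize}
The first two kinds do not involve $g$, and \eqref{dom} holds with $\beta$ a multiple of the unit. For the third, we have $m_j(f,gv)=g\,m_j(g^{-1}f,v)$. If $m_j$ is bounded by $c$, its contribution to the profile is therefore at most $w(g)^{jN}\sum_h|\phi|_{\alpha'}(gh)\,c_N(h)$. This has the form \eqref{dom}, since $w(g)\le w(gh)w(h)$.

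\begin{lem}\label{bar}
There are homotopy equivalences, given by dominated operators,
\[
H(R,M)\simeq M^\vee,\qquad H_U(\cx_x,M)\otimes\Lambda'^*\simeq H_U(K_x,M)\simeq (M_K)^\vee .
\]
The middle one is the transpose of $\ev$. Here $M_K$ is the family over $U$ with underlying module $\Lambda\otimes M$, and with a differential that is a finite sum of operators $m_j(f_1,\dots,f_j)$. Its identity map satisfies
\[
1=[d,Q]+\Theta,
\]
where $Q$ and $\Theta$ are also such sums, and in each term of $\Theta$ one of the $f_i$ has compact support.
\end{lem}
\begin{proof}
Lemma \ref{kos} gives a contraction of the cone of $\ev$. Acting on the first argument, it contracts the part of the differential that preserves arity. Lemma \ref{filt} then gives the middle equivalence.

The complex $R\otimes^\infty M$ has the standard deformation retraction onto $M$:
\begin{gather*}
\iota(m)=1\otimes m,\qquad \varepsilon(a\otimes f_1\otimes\dots\otimes f_k\otimes m)=\pm m_{k+1}(a,f_1,\dots,f_k,m),\\
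\varsigma(a\otimes f_1\otimes\dots\otimes m)=1\otimes a\otimes f_1\otimes\dots\otimes m .
\end{gather*}
Its transpose is the first equivalence.

The complex $K_x\otimes^\infty M$ is $\Lambda\otimes(R\otimes^\infty M)$ perturbed by $\delta_x$. As $\delta_x$ lowers the weight, the perturbation lemma gives a deformation retraction onto $\Lambda\otimes M$ by finite sums, with
\[
\varepsilon'=\sum_i\pm\varepsilon(\delta_x\varsigma)^i,\qquad\iota'=\sum_i\pm(\varsigma\delta_x)^i\iota .
\]
Since $D\eta_0=1-\psi$, we may take $Q=\varepsilon'\eta_0\iota'$ and $\Theta=\varepsilon'\psi\iota'$. The description of $d$, $Q$ and $\Theta$ follows from the identity $\varepsilon f_1\varsigma f_2\cdots\varsigma f_j\iota=\pm m_j(f_1,\dots,f_j)$, because the entries of $\psi$ have compact support.
\end{proof}

\subsection{Local finiteness}

\begin{prop}\label{loc}
Let $M$ be finite. Then $H_U(\cx_x,M)\otimes\Lambda'^*$ is homotopy equivalent, by dominated operators, to a bounded complex of vector bundles on $U$.
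\end{prop}
\begin{proof}
Let $\Uc$ be the algebra of smooth families over $U$ of $\Gamma\times\Gamma$ matrices $a$, each of whose $x$-derivatives satisfies
\begin{equation}\label{mat}
|a(g,h)|\le w(h)^N\beta(h^{-1}g)
\end{equation}
for some $N$ and some $\beta\in B$. Transposes of such matrices are dominated. Let $\Uc_0$ be the ideal of those for which $N$ may be any integer, however negative. Put
\[
\|a\|=\big\|\,l\mapsto\sup_{x,h}|a(hl,h)|\,\big\| .
\]
This is a Banach algebra norm on the matrices for which it is finite. A family lies in $\Uc_0$ exactly when every derivative of $w^Naw^N$ has finite norm, for all $N$.

Suppose that $m_j$ is bounded by $c$. The $(g,h)$ entry of $m_j(f_1,\dots,f_j)$ is at most a constant times
\[
\sum_\gamma c(\gamma;h^{-1}g)\prod_iw(h\gamma_i)^N ,
\]
so this operator is a matrix over $\Uc$. If $f_i$ has compact support, only those $\gamma_i$ occur for which $h\gamma_i$ lies in a fixed finite set. Then $w(h)\le Cw(\gamma_i)$, and the admissibility of $c$ gives any negative power of $w(h)$. Hence, in Lemma \ref{bar}, $d$ and $Q$ are matrices over $\Uc$, and $\Theta$ is a matrix over $\Uc_0$.

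Let $q$ be the idempotent that defines $\Lambda\otimes M$, and let $1_r$ be the coordinate projection onto $\{|h|\le r\}$. Put $\Theta_f=\Theta1_rq$ and $\Theta'=\Theta-\Theta_f$. Then $\|\Theta'\|\le r^{-1}\|\Theta w\|\,\|q\|$, which is less than $\frac12$ for large $r$. So $1-\Theta'$ is invertible in the Banach algebra, smoothly in $x$. The formula
\[
(1-\Theta')^{-1}=1+\Theta'+\Theta'(1-\Theta')^{-1}\Theta'
\]
shows that the inverse is a matrix over $\Uc$.

Now apply Lemma \ref{fin} in the category of idempotent matrices over $\Uc$. For $\mathcal C_f$ take the summands of finite sums of the $1_r$; these are the vector bundles on $U$. Transpose, and use Lemma \ref{bar}.
\end{proof}

\section{The duality theorem}

\subsection{The derived category of $X$}
Let $\mu:K_0(X)\to K_0(C_r^*\Gamma)$ be the assembly map on $K$-homology. For $E\in\Pc_\As$, let $[E]\in K_0(X)$ be the class of the Dolbeault operator with coefficients in the graded bundle $E^\bullet$.

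\begin{thm}\label{main}
Let $X$ be a compact complex manifold, and $Y\to X$ a polynomially spread Galois covering with group $\Gamma$ and dual dga $\Bs$. Then $\Phi$ induces an equivalence of triangulated categories
\[
D^b_{\mathrm{coh}}(X)\longrightarrow\Ho\Pc_\Bs .
\]
If $E$ corresponds to the cohesive $\Bs$-module $M$, then
\[
\mu[E]=\sum_i(-1)^i\,[M^i\otimes_BC_r^*\Gamma].
\]
\end{thm}

We need three lemmas. The first produces an adjoint of $\Phi$, the second computes the fibres of a transform, and the third rules out modules supported at infinity.

For $M\in\T$, put $\Psi(M)=\T(M,\Phi(\Oc_X))$. The algebra $\As=R^\Gamma$ acts on it, and
\begin{equation}\label{adj}
\T(M,\Phi(F))=\Psi(M)\otimes_\As F\qquad(F\in\Pc_\As),
\end{equation}
because $F^\bullet$ is finitely generated and projective. For the same reason $\Psi(M)=\Psi^0(M)\otimes_{C^\infty(X)}\As$ as a graded module, and its differential is a flat $\dbar$-superconnection.

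Here $\Psi^0(M)$ consists of the cochains with values in the functions in $\Phi(\Oc_X)$. As in \eqref{coef}, these are the $\Gamma$-equivariant smooth families $x\mapsto\phi_x\in H(\cx_x,M)$ on $Y$. The part of the superconnection of form degree zero is the pointwise differential. By Hadamard's lemma, the fibre of $\Psi^0(M)$ at the image of $x$ is $\T(M,L_x)$.

\begin{lem}\label{one}
Let $M$ be finite. There are $E\in\Pc_\As$ and a closed morphism $e:E^\vee\to\Psi(M)$ such that $e^0$ is a homotopy equivalence over $C^\infty(X)$.
\end{lem}
\begin{proof}
Cover $X$ by the interiors of the images of finitely many sets $U_i$ as in Section 3. Choose functions $p_i$ supported in these interiors, with $\sum p_i^2=1$. The complex $H_{U_i}(\cx_x,M)$ is a summand of the one in Proposition \ref{loc}. So on it we have $1=[d,h_i]+a_ib_i$, where the maps are $C^\infty(U_i)$-linear and $a_ib_i$ factors through a trivial bundle. On $\Psi^0(M)$ it follows that
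\[
1=\Big[d,\sum_ip_i^2h_i\Big]+\sum_i(p_ia_i)(p_ib_i).
\]
The last term factors through a finitely generated free $C^\infty(X)$-module. Now apply (B3).
\end{proof}

\begin{lem}\label{two}
For $F\in\Pc_\As$ and $x\in Y$, evaluation at $x$ defines a quasi-isomorphism $F_x^*\to\T(\Phi(F),L_x)$.
\end{lem}
\begin{proof}
Build $K_x$ in a chart about $x$ that is small enough for $F$. There is a commutative square
\[
\begin{array}{ccc}
F_x^*\otimes\Lambda'^*&\longrightarrow&H(\cx_x,\Phi(F))\otimes\Lambda'^*\\
\downarrow&&\downarrow\\
(K_x\otimes_R\Phi(F))^\vee&\longrightarrow&H(K_x,\Phi(F)).
\end{array}
\]
The vertical maps are transposes of $\ev$. They are homotopy equivalences by Lemmas \ref{kos} and \ref{bar}. The bottom map is the transpose of multiplication. On the graded pieces of the weight filtration it is the equivalence $\Phi(F)^\vee\to H(R,\Phi(F))$ of Lemma \ref{bar}, so it is a quasi-isomorphism. Hence so is the top map.
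\end{proof}

\begin{lem}\label{three}
Let $M$ be finite, and suppose that $\T(M,L_x)$ is acyclic for all $x\in Y$. Then $M$ is contractible.
\end{lem}
\begin{proof}
It suffices to show that $H(R,M)$ is acyclic. For then $\Hom_B(M,B)$ is acyclic, by Lemma \ref{bar} and \eqref{coef}. Being a bounded complex of projective modules, it is contractible. So $(M,m_0)$ is contractible, and hence so is $M$, by Lemma \ref{filt}.

An element of $H(R,M)$ is a current on $Y$ in its first argument. Let $H^{\mathrm{sm}}$ be the subcomplex of those of the form
\[
\phi(a,f,m)=\int_Y\phi_y(f,m)\wedge a ,
\]
where $\phi_y$ is a smooth $(n,\bullet)$-form in $y$, and each of its derivatives on $\gamma_0\cdot\supp\chi$ obeys an estimate \eqref{est}. Take an invariant parametrix $[\dbar,Q]=1-\Theta$ of finite propagation, as in Proposition \ref{grauert}, and let it act on the first argument. The transpose of $Q$ preserves $H(R,M)$ and $H^{\mathrm{sm}}$, and the transpose of $\Theta$ maps $H(R,M)$ into $H^{\mathrm{sm}}$. By Lemma \ref{filt} the quotient $H(R,M)/H^{\mathrm{sm}}$ is acyclic.

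Filter $H^{\mathrm{sm}}$ by the form degree in $y$. This filtration is finite. A graded piece consists of smooth families $\phi_y\in H(\cx_y,M)\otimes\Lambda^{n,q}_y$, with the pointwise differential. We will contract it.

Choose $U_i$ and $p_i$ as in Lemma \ref{one}, and trivialize $\Lambda^{n,q}$ on each $U_i$. The complex of vector bundles in Proposition \ref{loc} has acyclic fibres, so it is contractible. Hence $H_{U_i}(\cx_y,M)$ has a dominated contraction $h_i$. Translation by $\gamma$ is an isomorphism of complexes from $H(\cx_y,M)$ to $H(\cx_{\gamma y},M)$. Put $\phi^{i,\gamma}=(\gamma^{-1}\phi)|_{U_i}$ and
\[
h\phi=\sum_i\sum_\gamma\gamma\big(p_i^2\,h_i\phi^{i,\gamma}\big).
\]
The sum is locally finite on $Y$, and $[d,h]=1$ pointwise. It remains to check that $h$ preserves the estimates.

Since $w(\gamma\gamma')\le w(\gamma)w(\gamma')$, a smooth family satisfies the estimates defining $H^{\mathrm{sm}}$ if and only if all the functions
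\[
b_{i,\alpha,N}(g)=\sum_\gamma w(\gamma)^N\,|\phi^{i,\gamma}|_\alpha(\gamma^{-1}g)
\]
lie in $B$. Apply \eqref{dom} to $h_i$, and use $w(\gamma^{-1}l)\le w(\gamma)w(l)$. This gives
\[
|h_i\phi^{i,\gamma}|_\alpha(\gamma^{-1}g)\le w(\gamma)^{N'}\sum_lw(l)^{N'}\,|\phi^{i,\gamma}|_{\alpha'}(\gamma^{-1}l)\,\beta(l^{-1}g),
\]
where $\alpha'$, $N'$ and $\beta$ do not depend on $\gamma$. Multiply by $w(\gamma)^N$ and sum over $\gamma$. The result is at most $(w^{N'}b_{i,\alpha',N+N'})*\beta$, which lies in $B$. As each $U_i$ meets only finitely many translates of each $U_j$, the family $h\phi$ satisfies the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B1) we may work with $\Pc_\As$.

We first show that $\Phi$ is fully faithful. Let $F\in\Pc_\As$, and consider the natural map $j_F:F^\vee\to\Psi(\Phi(F))$. By Proposition \ref{grauert} and Lemma \ref{one}, the complex $\Psi^0(\Phi(F))$ is homotopy equivalent over $C^\infty(X)$ to a bounded complex of vector bundles. By Lemma \ref{two}, $j_F^0$ is a quasi-isomorphism on every fibre. It is therefore a homotopy equivalence. Tensor with $F'\in\Pc_\As$, filter by form degree, and use \eqref{adj}. We find that $\Pc_\As(F,F')\to\T(\Phi(F),\Phi(F'))$ is a quasi-isomorphism.

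Next let $M$ be finite, and take $E$ and $e$ from Lemma \ref{one}. By \eqref{adj}, $e$ is the same thing as a closed morphism $u:M\to\Phi(E)$, and $e=\Psi(u)\circ j_E$. Both $e^0$ and $j_E^0$ are quasi-isomorphisms on fibres. So
\[
u^*:\T(\Phi(E),L_x)\to\T(M,L_x)
\]
is a quasi-isomorphism for every $x$. The cone of $u$ is homotopy equivalent to a finite object, by Proposition \ref{grauert}. That object is contractible by Lemma \ref{three}. Thus $M\simeq\Phi(E)$, and $\Phi$ is essentially surjective.

Finally, the homotopy equivalence of complexes in Proposition \ref{grauert} is assembled from lifted pseudodifferential operators and from operators whose smooth kernels are bounded by elements of $B$. These extend to the Sobolev completions of the Dolbeault complex of $E$ with coefficients in $Y\times_\Gamma C_r^*\Gamma$. So that complex is homotopy equivalent to $M\otimes_BC_r^*\Gamma$. Its index in the sense of \cite{MF}, which is $\mu[E]$, is therefore the alternating sum in the statement.
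\end{proof}

\section{Examples}

\subsection{Polynomially spread coverings}
A bounded domain is spread by its coordinate functions. This covers all compact locally Hermitian symmetric manifolds of noncompact type.

If $X$ is K\"ahler with finite Albanese map, the integrals of the holomorphic $1$-forms are Lipschitz functions that spread the covering with group $H_1(X,\mathbb Z)/\text{torsion}$. On a simply connected complex nilpotent group with a cocompact lattice, the exponential coordinates have polynomial growth. So the theorem also applies to non-K\"ahler examples such as the Iwasawa manifold.

The property is inherited by products and by larger coverings. It also pulls back along a finite holomorphic map $X'\to X$, because the lifted map is Lipschitz and has discrete fibres. In particular, the theorem applies to every submanifold of the manifolds above.

\subsection{Ball quotients}
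Let $Y$ be the unit ball in $\cx^n$, with the Bergman metric. The group $\Gamma$ is hyperbolic, so it has the rapid decay property \cite{dH}, and $K_*(B)=K_*(C^*_r\Gamma)$.

Let $R_0\subset R$ be the algebra of holomorphic functions that are bounded by a power of $1-\log(1-|z|)$. Let $\Bs_0$ be the quotient of $\Bs$ obtained by restricting cochains to $R_0$. Its degree is the arity. So it is a non-negatively graded dga with $\Bs_0^0=B$, and $\Pc_{\Bs_0}$ is defined exactly as in \cite{Bl1}. For example, a cohesive module concentrated in degree zero is a finitely generated projective $B$-module with a covariant action of $R_0$ that is given by the restriction of a cochain.

\begin{thm}\label{ball}
For every compact ball quotient $X$, the transform induces an equivalence $D^b_{\mathrm{coh}}(X)\simeq\Ho\Pc_{\Bs_0}$.
\end{thm}

Call an operator $A$ on $R$ \emph{tame} if it can be evaluated term by term on \eqref{exp} and has the following property. For each bounded $S\subset R_\chi$ there are a bounded $S'\subset R_\chi$ and a function $\kappa$ such that
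\[
\chi\cdot\gamma'^{-1}A(\gamma S)\subset\kappa(\gamma',\gamma)S',\qquad\sum_\gamma\kappa(\gamma',\gamma)\,w(\gamma)^N\le C_N\,w(\gamma')^{N+1}\quad\text{for all }N.
\]

\begin{lem}
There are tame operators $G$ and $\Pi$, of degrees $-1$ and $0$, such that $[\dbar,G]=1-\Pi$ and $\Pi$ is a projection onto $R_0$.
\end{lem}
\begin{proof}
We use a weighted Koppelman formula; similar kernels appear in \cite{ABO}. Put
\[
\tau=\frac{1-|\zeta|^2}{1-z\cdot\bar\zeta},\qquad C=\frac{|1-z\cdot\bar\zeta|^2}{(1-|z|^2)(1-|\zeta|^2)},\qquad b=\partial_\zeta\log C,
\]
and let $\omega$ be the Bergman form in $\zeta$. The contraction of $b$ with the vector field $\zeta-z$ equals $\tau^{-1}(1-C^{-1})$. Apply the formula of \cite{BA}, \cite{An} to the section $b$ and the weight $(\tau^{-1}+c\,\omega)^{-1}$, where $c$ is the normalizing constant. It gives $[\dbar,G]=1-\Pi$ on compactly supported forms, where $G$ and $\Pi$ have the kernels
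\[
\tau^{n+1}\sum_{j=1}^nc_j\,\frac{b\wedge(\dbar b)^{j-1}\wedge\omega^{n-j}}{(1-C^{-1})^j}\qquad\text{and}\qquad c_0\,\tau^{n+1}\omega^n ,
\]
with constants $c_j$.

The factors multiplying $\tau^{n+1}$ are invariant under the automorphisms of the ball. Moving $z$ to $0$, we see that they and all their covariant derivatives in $z$ are bounded at distance at least one from the diagonal. The function $\log\tau$ has bounded covariant derivatives of all positive orders, and it is bounded near the diagonal. There $G$ has the usual singularity, so it acts continuously on smooth forms, uniformly by invariance. Hence we may take $\kappa(\gamma',\gamma)=|\tau(\gamma'o,\gamma o)|^{n+1}$.

The mean of $|1-z\cdot\bar\zeta|^{-n-1}$ over the sphere $|\zeta|=r$ is $O((1-r|z|)^{-1})$, by \cite[1.4.10]{Ru}. Therefore
\[
\int|\tau|^{n+1}w(\zeta)^N\omega^n\le C_N\int_0^1\frac{(1-\log(1-r))^N}{1-r|z|}\,dr\le C_N'\,w(z)^{N+1}.
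\]
So $G$ and $\Pi$ are tame, and the formula extends to $R$ term by term. The kernel of $\Pi$ is holomorphic in $z$, and the formula shows that $\Pi$ fixes $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
An element of $\Bs^{(k)}$ is determined by the map $\theta(f_1,\dots,f_k,1)\in B$, which is subject only to the estimates, to term by term evaluation and to normalization. Applying $G$ or $\Pi$ to an argument preserves these conditions, since the operators are tame, $G1=0$ and $\Pi1=1$.

Let $I$ be the kernel of $\Bs\to\Bs_0$; note that $I^{(0)}=0$. The transpose of $\sum_j\Pi^{\otimes(j-1)}\otimes G\otimes1^{\otimes(k-j)}$ contracts $I^{(k)}$ for the part of the differential that preserves arity. That part is $B$-bilinear. So for finite complexes $M$ and $M'$ of projective modules, each complex $\Hom_B(M,M'\otimes_BI^{(k)})$ is acyclic. Filtering by arity, we see that base change $\Pc_\Bs\to\Pc_{\Bs_0}$ induces quasi-isomorphisms on morphism complexes.

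Given a cohesive $\Bs_0$-module $M$, lift its connection to $\Bs$. The curvature of the lift has coefficients in $I$. Let $k\ge1$ be the lowest arity in which it is nonzero. By the Bianchi identity, that component is a cocycle in $\Hom_B(M,M\otimes_BI^{(k)})$. Subtracting a primitive from the connection leaves a curvature of arity at least $k+1$. These corrections converge in the product over $k$ to a flat lift. So base change is a quasi-equivalence, and Theorem \ref{main} completes the proof.
\end{proof}

\subsection{Complex tori}
We end by comparing with the classical case, $X=V/\Lambda$ and $Y=V$. Restrict cochains to linear functions and antisymmetrize. This is multiplicative, because translation changes a linear function by a constant, on which normalized cochains vanish. The terms of the differential that multiply two arguments cancel in pairs. We obtain a homomorphism of dgas
\[
\Bs\to B\otimes\textstyle\bigwedge^\bullet V ,
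\]
where the target has the differential $\lambda\mapsto\lambda\otimes\lambda$, up to a constant. This is the Dolbeault algebra of the dual torus, as presented in \cite[\S5.3.2]{Bl1}. Under this homomorphism the action of $R$ on $\Phi(E)$ becomes multiplication by the linear coordinates of $V$, which is the connection of the Poincar\'e bundle along the dual torus. In this sense $\Phi$ is Mukai's transform.

\end{document}
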